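\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\newcommand{\temp}{\mathrm{temp}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\vp}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\s}{\simeq}
\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
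\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ql}{\overline{\QQ}_\ell}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Global multiplicity in restriction to $\SU(n)$]{On global multiplicity in restriction of tempered representations to special unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how large the multiplicity of a tempered cuspidal representation of quasi-split $\SU(n)$ can be when its archimedean component is in the discrete series. After division by a product of local multiplicities in restriction, which is $1$ for generic representations, the multiplicity is at most one for odd $n$. For even $n$ the logarithm of its largest value has order $\sqrt n\,\log\min(2^a,\sqrt n)$, where $2^a$ is the largest power of $2$ dividing $n$. When $n$ is a power of $4$, the largest value is $n^{\sqrt n/2+O(\log n)}$. Without the archimedean condition the multiplicities can be much larger, and some of them count bent functions.
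\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction} \label{intro}

Since the work of Labesse and Langlands \cite{LL}, the representations of a reductive group $G$ have been studied by restriction from a larger group $\tG$ with the same derived group. Over a $p$-adic field, Hiraga and Saito \cite{HS} computed the multiplicity in this restriction for inner forms of $\SL_n$. Choiy \cite{Cho} expressed it in general through representations of component groups, under hypotheses on $L$-packets, and Adler and Prasad \cite{AP} studied it for unitary groups. Over a number field, the cusp forms on $G$ are again obtained by restriction \cite{HS,LS}, and there is a second source of multiplicity: two cuspidal representations of $\tG$ can be twists of each other at every place without being twists globally. Blasius \cite{Bla} showed in this way that multiplicity one fails for $\SL_n$ when $n\geq3$. Larsen \cite{Lar} studied the underlying problem in group theory, and Lapid \cite{Lap} studied the resulting multiplicities for $\SL_n$, especially for packets induced from Hecke characters. The case of $\SL_3$ is treated by triality in the recent preprint \cite{Tri}.

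Our aim is to find the size of the global multiplicity for special unitary groups of every rank. We treat the tempered representations that are in the discrete series at infinity, that is, those which contribute to the cohomology of the connected Shimura varieties.

Let $K$ be a CM quadratic extension of a totally real field $F$, and let $G=\SU(n)\subset\tG=\U(n)$ be the quasi-split groups. Let $\si$ be a tempered cuspidal representation of $G(\A)$, with multiplicity $m(\si)$. At each place $v$ we choose a tempered $L$-packet $\Pi_v$ of $\tG(F_v)$ whose restriction contains $\si_v$, and put
\[
d(\si_v)=\sum_{\pi_v\in\Pi_v}\dim\Hom_{G(F_v)}(\si_v,\pi_v),\qquad d(\si)=\prod_v d(\si_v).
\]
We have $d(\si)=1$ when $\si$ is generic at every place. Let $2^a$ be the largest power of $2$ dividing $n$. If $\si_\infty$ is in the discrete series, we prove that
\begin{equation} \label{upper intro}
m(\si)\leq 2^{a^2}\min(2^a,\sqrt n)^{\sqrt n}\,d(\si)
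\end{equation}
(Theorem \ref{upper}). In particular, \emph{multiplicity one holds for generic $\si$ when $n$ is odd}.

For even $n\geq4$, let $q$ be the largest power of $2$ with $q^2\leq n$. We construct a generic $\si$ of the same kind with
\begin{equation} \label{lower intro}
m(\si)\geq\min(2^a,q)^{q-2}
\end{equation}
(Theorem \ref{lower}). Write $M(n)$ for the supremum of $m(\si)/d(\si)$. The two bounds determine $\log M(n)$ up to an absolute constant factor for all large $n$. When $n$ is a power of $4$ they give
\begin{equation} \label{sharp intro}
n^{\sqrt n/2-1}\leq M(n)\leq n^{\sqrt n/2+\log_2n}
\end{equation}
(Corollary \ref{growth}). All of these bounds are independent of $K/F$.

To prove \eqref{upper intro} we count the parameters that are locally twists of a given one. The absolute Galois group $\Gamma$ of $K$ permutes the set $\Omega$ of irreducible constituents of the associated $\ell$-adic representation on a small open subgroup. Each parameter to be counted gives a class in a finite abelian group $A(\Gamma,\Omega)$, and conjugate self-duality forces this class to have order at most $2$. We then bound $A(\Gamma,\Omega)$ for an arbitrary permutation action (Proposition \ref{sha bound}). The exponent $\sqrt n$ arises as follows. An orbit of size $D$ which contributes to the group uses $D$ of the $n$ dimensions, and it also uses a new subset of $\Gamma$ of measure about $1/D$.

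The description of multiplicities by characters of inducing fields goes back to Lapid \cite{Lap}. Cohomological obstructions to the local--global principle for twists appear in \cite{ACF,CLL}, following \cite{Fit}. The group $A(\Gamma,\Omega)$ is closely related to the obstruction to the multinorm principle, which is computed in \cite{BLP} when one factor is cyclic (see Remark \ref{multinorm}). Lemma \ref{PT} adapts an argument of Patrikis and Taylor \cite{PT}. To our knowledge, the bounds \eqref{upper intro}--\eqref{sharp intro} and Proposition \ref{sha bound} are new.

The condition at infinity is necessary. Without it, we find generic tempered representations with $m(\si)\geq n^{(2/3)(n^{2/3}-2)}$ when $n$ is a power of $8$. We also find representations whose multiplicity is exactly the number of bent functions in $k$ variables divided by $2^{k+1}$. We prove no general upper bound in that situation.

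Section \ref{backgrounds} fixes notation and states the results on unitary groups and Galois representations that we use. Section \ref{restriction} treats the restriction of cusp forms and then bounds $A(\Gamma,\Omega)$. Section \ref{main} proves \eqref{upper intro}, \eqref{lower intro} and \eqref{sharp intro}. Appendix \ref{examples} contains the examples outside the discrete series.

\section{Notation and background} \label{backgrounds}

\subsection{Conventions}
We keep $K/F$, $G$ and $\tG$ as above, with $n\geq2$, and write $\A$ for the ad\`eles of $F$. Number fields are subfields of $\CC$, and $c$ is complex conjugation. The absolute Galois group of $L$ is $\Gamma_L$. For a profinite group $\Gamma$, we write $\Gamma^\vee$ for its group of continuous characters of finite order.

Let $T=\U(1)$. The determinant $\tG\to T$ is surjective on rational, local and adelic points. A character $\eta$ of $T$, local or global, is viewed as a character of $\tG$, and we put $\eta_K(z)=\eta(z/\bar z)$. The map $\eta\mapsto\eta_K$ identifies the automorphic characters of $T$ with the Hecke characters of $K$ that are trivial on $\A^\times$.

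A representation of an adelic group is called \emph{tempered} if all its local components are. It is called \emph{generic} if each local component has a Whittaker model for some Whittaker datum.

\subsection{Parameters and packets} \label{packets}
Let $\Psi$ be the set of isobaric representations $\psi=\Pi_1\boxplus\dots\boxplus\Pi_m$ of $\GL_n(\A_K)$ in which the $\Pi_i$ are distinct, cuspidal, and conjugate self-dual of parity $(-1)^{n-1}$. A \emph{twist} of $\psi$ is $\psi\otimes\eta_K$, with $\eta$ an automorphic character of $T$. Local twists are defined in the same way.

Let $\Psi_\temp$ consist of the $\psi$ that are tempered. Let $\Psi_\reg$ consist of the $\psi$ whose parameter at each archimedean place is a sum of characters $(z/\bar z)^{a_i}$, with distinct $a_i\in\frac{n-1}2+\ZZ$. Then $\Psi_\reg\subset\Psi_\temp$ by \cite{Car}. We use the following parts of Mok's classification \cite{Mok}.
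\begin{enumerate}
\item[(M1)] The tempered dual of $\tG(F_v)$ is the disjoint union of the packets $\Pi_\vp$ of bounded parameters $\vp$, and $\Pi_{\vp\otimes\eta_K}=\Pi_\vp\otimes\eta$ for unitary $\eta$. The members of a packet have the same central character. For each Whittaker datum, exactly one member is generic (see also \cite{Ato,She}).
\item[(M2)] The discrete spectrum of $\tG$ is a direct sum of subspaces indexed by Arthur parameters, compatibly with twisting. A tempered constituent has its parameter in $\Psi$. The parameter is in $\Psi_\reg$ if the constituent is also in the discrete series at infinity.
\item[(M3)] For $\psi\in\Psi_\temp$, the subspace indexed by $\psi$ is a multiplicity-free sum of representations $\otimes_v\pi_v$ with $\pi_v\in\Pi_{\psi_v}$. It contains the representation $\pi_\psi$ whose local components are generic for a fixed global Whittaker datum.
\end{enumerate}
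The representation $\pi_\psi$ is cuspidal by \cite{Wal}. The results assumed in \cite{Mok} are supplied by the preprints \cite{AGIKMS,HD}.

\subsection{Local and global multiplicities}
An irreducible representation $\pi_v$ of $\tG(F_v)$ restricts to a finite direct sum of conjugate irreducible representations of $G(F_v)$. Two such $\pi_v$ have a constituent in common exactly when they are twists of each other \cite{GK,LS}. We put $\langle\si_v,\pi_v\rangle=\dim\Hom_{G(F_v)}(\si_v,\pi_v)$. For tempered $\si_v$, choose a tempered packet $\Pi_\vp$ whose restriction contains it, and define
\[
d(\si_v)=\sum_{\pi_v\in\Pi_\vp}\langle\si_v,\pi_v\rangle .
\]
By (M1), this is independent of the choice.

\begin{lm} \label{d=1}
If $v$ is archimedean or $\si_v$ is generic, then $d(\si_v)=1$.
\end{lm}
\begin{proof}
At an archimedean place, $\tG(F_v)$ is the product of $G(F_v)$ and its centre, and the packet has a single central character. At a finite place, every $\pi_v$ containing a generic $\si_v$ is generic for the Whittaker datum of $\si_v$. So the packet contains only one such $\pi_v$, and $\langle\si_v,\pi_v\rangle=1$ by the uniqueness of Whittaker models.
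\end{proof}

Unramified tempered representations are generic. Hence $d(\si)=\prod_vd(\si_v)$ is finite for every tempered cuspidal $\si$. We write $\cA(G)$ and $\cA(\tG)$ for the spaces of cusp forms, and $m(\si)$ for the multiplicity of $\si$ in $\cA(G)$.

\begin{rem}
The component groups for $\tG$ are abelian. Under the hypotheses of \cite[Section 4]{Cho}, the formula proved there therefore identifies $d(\si_v)$ with the dimension of the representation of the component group attached to $\si_v$. We do not use this.
\end{rem}

\subsection{Galois representations} \label{galois}
Let $\psi\in\Psi_\reg$, and let $\iota:\CC\to\Ql$ be an isomorphism. By \cite[Theorem 2.1.1]{BLGGT}, applied to the summands of $\psi$, there is a continuous semisimple representation $r=r_{\psi,\iota}:\Gamma_K\to\GL_n(\Ql)$ with the following properties.
\begin{enumerate}
\item[(G1)] At almost every place $w$, the eigenvalues of geometric Frobenius are the images under $\iota$ of the Satake parameters of $\psi_w$ multiplied by $(\mathrm Nw)^{(n-1)/2}$. In particular $r^c\s r^\vee\epsilon^{1-n}$, where $r^c(g)=r(cgc)$ and $\epsilon$ is the cyclotomic character.
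\item[(G2)] The representation $r$ is de Rham, and its Hodge--Tate weights at each embedding $K\to\Ql$ are distinct.
\end{enumerate}
As $\ell$ and $\iota$ vary, these representations form a compatible system with coefficients in a number field $E$. A theorem of Serre then gives the next property; see \cite[Lemma 5.3.1]{BLGGT}.
\begin{enumerate}
\item[(G3)] There is a finite extension $K'/K$, Galois over $\QQ$, such that $r_{\psi,\iota}(\Gamma_{K'})$ has connected Zariski closure for all $\ell$ and $\iota$.
\end{enumerate}

\section{On restriction of cusp forms and of characters} \label{restriction}

\subsection{Restriction for adelic groups}
Let $R:\cA(\tG)\to\cA(G)$ be restriction of functions. The next lemma is a special case of the theory in \cite{LL,HS,LS}. Its proof is short here, because $T(F_\infty)$ is compact.

\begin{lm} \label{R}
The map $R$ is surjective. Let $\pi,\pi'\subset\cA(\tG)$ be irreducible. If $\pi'\not\s\pi\otimes\eta$ for every automorphic $\eta$, then $R(\pi)$ and $R(\pi')$ are orthogonal. If $\pi\not\s\pi\otimes\eta$ for every automorphic $\eta\neq1$, then $R$ is injective on $\pi$.
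\end{lm}
\begin{proof}
Let $Z$ be the centre of $\tG$, and let $f\in\cA(G)$. We may assume that $f$ transforms under the finite group $Z(F_\infty)\cap G(F_\infty)$ by the restriction of a character $\omega$ of $Z(F_\infty)$. Since $T(F)$ is discrete in $T(\A_f)$, there is a compact open subgroup $U\subset\tG(\A_f)$ such that $T(F)\cap\det U=1$ and $U\cap G(\A_f)$ fixes $f$. Put
\[
\tilde f(\gamma gzu)=f(g)\omega(z)\qquad(\gamma\in\tG(F),\ g\in G(\A),\ z\in Z(F_\infty),\ u\in U),
\]
and extend by zero. If $\gamma gzu=\gamma'g'z'u'$, then $\det\gamma=\det\gamma'$, and it follows that $\tilde f$ is well defined. It is a cusp form, since unipotent radicals lie in $G$, and $R\tilde f=f$.

For $f\in\pi$ and $f'\in\pi'$, the integral of $(f\overline{f'})(gh)$ over $g\in G(F)\backslash G(\A)$ is a continuous function of $\det h\in T(F)\backslash T(\A)$. Its value at $1$ is $(Rf,Rf')$. For suitable measures, its Fourier coefficients are the inner products $(f\eta,f')$. This gives both remaining assertions.
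\end{proof}

For a tempered cuspidal $\si$, consider the cuspidal $\pi$ with $\Hom_{G(\A)}(\pi,\si)\neq0$. They are tempered, and any two of them are twists at every place. Let $\cE(\si)$ be the set of their parameters in $\Psi$, taken up to twist.

\begin{pro} \label{m upper}
If the parameters in $\cE(\si)$ lie in $\Psi_\temp$, then $m(\si)\leq|\cE(\si)|\,d(\si)$.
\end{pro}
\begin{proof}
We have $R(f\eta)=Rf$. So $\cA(G)$ is a quotient of the sum of the cuspidal parts of the subspaces in (M2), with one parameter taken from each twist class. Hence
\[
m(\si)\leq\sum_{\psi\in\cE(\si)}\ \sum_\pi\dim\Hom_{G(\A)}(\pi,\si),
\]
where $\pi$ runs over distinct representations with $\pi_v\in\Pi_{\psi_v}$.

Let $S$ be a large finite set of places. A homomorphism $\pi\to\si$ sends the vectors that are spherical outside $S$ to vectors that are spherical outside $S$. It is determined by these restrictions as $S$ grows. Thus the space of homomorphisms has dimension at most $\prod_v\langle\si_v,\pi_v\rangle$, and the sum of these products over $\pi$ is at most $d(\si)$.
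\end{proof}

\begin{pro} \label{m lower}
Let $\psi_1,\dots,\psi_h\in\Psi_\temp$. Suppose that $\psi_j\s\psi_i\otimes\eta_K$ holds only for $i=j$ and $\eta=1$. Suppose also that $\psi_{i,v}\s\psi_{1,v}\otimes(\eta_{i,v})_K$ for all $i$ and $v$, with unitary characters $\eta_{i,v}$ that are unramified for almost all $v$. Then the restriction of $\pi_{\psi_1}$ to $G(\A)$ is a direct sum of generic tempered cuspidal representations $\si$, each with $m(\si)\geq h$.
\end{pro}
\begin{proof}
By (M1), $\pi_{\psi_i}$ is the twist of $\pi_{\psi_1}$ by the character $\prod_v\eta_{i,v}$ of $T(\A)$. So all the $\pi_{\psi_i}$ have isomorphic restrictions to $G(\A)$. By Lemma \ref{R}, the spaces $R(\pi_{\psi_i})$ are $h$ orthogonal copies of this restriction in the semisimple module $\cA(G)$. Finally, the constituents of the restriction of a generic tempered representation of $\tG(F_v)$ are generic and tempered.
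\end{proof}

\subsection{Restriction for profinite groups} \label{profinite}
Let a profinite group $\Gamma$ act continuously on a non-empty finite set $\Omega$, with stabilizers $\Gamma_x$ and kernel $\Gamma_0$. Let $C(\Gamma,\Omega)$ be the group of families $\chi=(\chi_x)_{x\in\Omega}$, with $\chi_x\in\Gamma_x^\vee$, such that
\begin{equation} \label{family}
\chi_{gx}(ghg^{-1})=\chi_x(h)\quad(g\in\Gamma,\ h\in\Gamma_x),\qquad
\chi_x=\chi_y\ \text{ on }\Gamma_x\cap\Gamma_y .
\end{equation}
A character of $\Gamma$ gives such a family by restriction. We define
\[
A(\Gamma,\Omega)=\operatorname{coker}\big(\Gamma^\vee\to C(\Gamma,\Omega)\big).
\]

Let $\mu$ be the group of roots of unity, with trivial action. By Shapiro's lemma, the families satisfying the first condition in \eqref{family} form $H^1(\Gamma,\mu^\Omega)$. So $A(\Gamma,\Omega)$ embeds in $H^1(\Gamma,\mu^\Omega/\mu)$. By the second condition, its classes restrict trivially to $\Gamma_0$. The inflation--restriction sequence gives
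\begin{equation} \label{embedding}
A(\Gamma,\Omega)\subset H^1(\Gamma/\Gamma_0,\mu^\Omega/\mu).
\end{equation}
We bound this group first for one orbit, and then for several.

\begin{lm} \label{one orbit}
If $\Gamma/\Gamma_0$ is a $p$-group acting transitively and $|\Omega|=p^b$, then $|A(\Gamma,\Omega)|\leq p^{b(b-1)}$.
\end{lm}
\begin{proof}
The case $b=0$ is clear. Otherwise fix $x\in\Omega$ and a normal subgroup $\Gamma'\supset\Gamma_x$ of index $p$. The orbit $\Gamma'x$ has $p^{b-1}$ elements. By induction, it suffices to bound the kernel of $A(\Gamma,\Omega)\to A(\Gamma',\Gamma'x)$ by $p^{2(b-1)}$.

A family $\chi$ is determined by $\chi_x$. Let $\Theta$ be the group of $\theta\in(\Gamma')^\vee$ such that $\theta|_{\Gamma_x}=\chi_x$ for some $\chi\in C(\Gamma,\Omega)$. Then $\theta\mapsto\chi$ maps $\Theta$ onto the kernel.

Fix $g\in\Gamma\setminus\Gamma'$. By \eqref{family}, the character ${}^g\theta/\theta$ is trivial on $\Gamma_x\cap\Gamma_{gx}$, which has index at most $p^{2(b-1)}$ in $\Gamma'$. So the $\theta$ with ${}^g\theta=\theta$ form a subgroup of $\Theta$ of index at most $p^{2(b-1)}$. Each of them extends to $\Gamma$, because $\Gamma/\Gamma'$ is cyclic, and therefore has trivial image in $A(\Gamma,\Omega)$.
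\end{proof}

\begin{lm} \label{many orbits}
Suppose that $|\Omega|\leq n$. Let $\Omega_1$ be an orbit of the smallest size $D$. Then the kernel of $A(\Gamma,\Omega)\to A(\Gamma,\Omega_1)$ has order at most $\min(D,\sqrt n)^{\sqrt n}$.
\end{lm}
\begin{proof}
Let $\Omega_1,\dots,\Omega_t$ be the orbits, with sizes $D_j$, and choose $x_j\in\Omega_j$. Let $C_j$ be the group of families that are trivial on $\Omega_1\cup\dots\cup\Omega_j$. The kernel in question is a quotient of $C_1$.

For $j\geq2$, the map $\chi\mapsto\chi_{x_j}$ identifies $C_{j-1}/C_j$ with a group of characters of $\Gamma_{x_j}$. Let $a_j$ be its order and $N_j$ the common kernel of its elements. By \eqref{family},
\[
N_j\supset\Gamma_{x_j}\cap\Gamma_{x_i}\qquad\text{for all }i<j.
\]
Taking $i=1$ gives $a_j=[\Gamma_{x_j}:N_j]\leq D$. We must bound $|C_1|=\prod_{j\geq2}a_j$, and we may assume $D\geq2$.

The same inclusions show that the sets
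\[
\Gamma_{x_1},\quad\Gamma_{x_2}\setminus N_2,\quad\dots,\quad\Gamma_{x_t}\setminus N_t
\]
are pairwise disjoint. Comparing Haar measures, we obtain
\[
\sum_{j\geq2}\frac{1-1/a_j}{D_j}\leq1-\frac1D .
\]
Since $\sum_jD_j\leq n$, the Cauchy--Schwarz inequality gives
\[
\sum_{j\geq2}\sqrt{1-1/a_j}\leq\sqrt{n(1-1/D)}.
\]
The function $\log y/\sqrt{1-1/y}$ increases for $y>1$, since its square is $s\cdot s/(1-e^{-s})$ with $s=\log y$. Hence
\[
\sum_{j\geq2}\log a_j\leq\frac{\log D}{\sqrt{1-1/D}}\sum_{j\geq2}\sqrt{1-1/a_j}\leq\sqrt n\,\log D .
\]
This settles the case $D\leq\sqrt n$.

If $D>\sqrt n$, we use $t\leq n/D$ instead. It gives $\sum_j\log a_j\leq f(D)$, where $f(y)=(n/y-1)\log y$. For $y\geq\sqrt n$ we have $\log y\geq1-1/y\geq1-y/n$, which says that $f'(y)\leq0$. Therefore $f(D)\leq f(\sqrt n)\leq\sqrt n\log\sqrt n$.
\end{proof}

\begin{pro} \label{sha bound}
Suppose that $n=\sum_{x\in\Omega}n_x$, where the $n_x$ are positive integers that are constant on orbits. Let $p$ be a prime, and let $p^a$ be the largest power of $p$ dividing $n$. Then
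\[
|A(\Gamma,\Omega)[p^\infty]|\leq p^{a(a-1)}\min(p^a,\sqrt n)^{\sqrt n}.
\]
\end{pro}
\begin{proof}
By \eqref{embedding}, restriction to the inverse image of a Sylow $p$-subgroup of $\Gamma/\Gamma_0$ is injective on the $p$-primary part. So we may assume that $\Gamma/\Gamma_0$ is a $p$-group. The smallest orbit size $p^b$ then divides all the others, and hence divides $n$. Thus $b\leq a$, and Lemmas \ref{one orbit} and \ref{many orbits} give the bound.
\end{proof}

\begin{rem} \label{multinorm}
Let $L$ be an \'etale algebra of degree $n$ over a number field $k$, and let $\Omega=\Hom_k(L,\bar k)$. The obstruction $(k^\times\cap N\A_L^\times)/NL^\times$ to the multinorm principle is dual to the group of locally trivial classes in $H^2(\Gamma_k,\ZZ^\Omega/\ZZ)\s H^1(\Gamma_k,\mu^\Omega/\mu)$; see \cite{BLP}. By Tate's theorem $H^2(\Gamma_k,\mu)=0$, each such class comes from a family $(\chi_x)$. This family satisfies \eqref{family} by the Chebotarev density theorem. So Proposition \ref{sha bound} also bounds the $p$-part of this obstruction, for every $L$.
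\end{rem}

\section{Global multiplicity for discrete series at infinity} \label{main}

\subsection{Locally equivalent parameters}
Fix $\psi\in\Psi_\reg$. We call $\psi'\in\Psi_\reg$ \emph{locally equivalent} to $\psi$ if $\psi'_v$ is a twist of $\psi_v$ at every archimedean place and at almost every finite place. Let $N(\psi)$ be the number of such $\psi'$ up to twist. To bound it, we first make a good choice of $\ell$. Let $K'$ be as in (G3).

\begin{lm} \label{PT}
There are $\ell$ and $\iota$ such that every irreducible constituent $V$ of $r_{\psi,\iota}|_{\Gamma_{K'}}$ satisfies $V^c\s V^\vee\epsilon^{1-n}$.
\end{lm}
\begin{proof}
We follow the method of \cite[Section 1]{PT}. Consider first any one member of the compatible system. By (G2) and Sen's theorem, the Zariski closure of the image of $\Gamma_{K'}$ contains an element with distinct eigenvalues. So there is a place $u$ of $K'$, above a place as in (G1), whose Frobenius has distinct eigenvalues. They correspond to algebraic numbers $\alpha_1,\dots,\alpha_n\in\CC$ that are independent of $\iota$. Since $\psi$ is tempered, $\alpha_i\bar\alpha_i=(\mathrm Nu)^{n-1}$.

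Let $K''$ be a finite Galois extension of $\QQ$ containing $K'$, $E$ and the $\alpha_i$. By the Chebotarev density theorem, we can choose a prime $\ell$ not below $u$, an isomorphism $\iota$, and an element $\tilde c\in\Gal(\Ql/\QQ_\ell)$ such that
\[
\tilde c\circ\iota=\iota\circ c\quad\text{on }K''.
\]
Put $r=r_{\psi,\iota}$, and write ${}^{\tilde c}r$ for the result of applying $\tilde c$ to its coefficients. By (G1) and temperedness, ${}^{\tilde c}r\s r^\vee\epsilon^{1-n}$. Both ${}^{\tilde c}V$ and $V^\vee\epsilon^{1-n}$ are constituents of this representation on $\Gamma_{K'}$, and they have the same Frobenius eigenvalues at $u$. As the $\alpha_i$ are distinct, they are isomorphic.

It follows that $V'=(V^c)^\vee\epsilon^{1-n}$ is isomorphic to ${}^{\tilde c}V^c$. For $\tau=\iota|_{K'}$, its Hodge--Tate weights are
\[
\HT_\tau(V')=\HT_{\tilde c^{-1}\tau c}(V)=\HT_\tau(V).
\]
By (G1), $V'$ is a constituent of $r|_{\Gamma_{K'}}$. By (G2), it must be $V$.
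\end{proof}

We fix this $\iota$, and put $r=r_{\psi,\iota}$ and $\Gamma=\Gamma_K$. Write
\[
r|_{\Gamma_{K'}}=\bigoplus_{x\in\Omega}V_x .
\]
By (G2) and (G3), the $V_x$ are irreducible and pairwise non-isomorphic on every open subgroup of $\Gamma_{K'}$. The group $\Gamma$ permutes them, so it acts on $\Omega$, and $V_x$ is a representation of $\Gamma_x$.

\begin{pro} \label{families}
Let $\psi'$ be locally equivalent to $\psi$, with $\psi'_\infty=\psi_\infty$. Then there is a family $\chi\in C(\Gamma,\Omega)$ such that
\begin{equation} \label{induced}
r_{\psi',\iota}\s\bigoplus_{x\in\Gamma\backslash\Omega}\Ind_{\Gamma_x}^\Gamma(V_x\otimes\chi_x).
\end{equation}
Moreover, $g$ and $cgc$ act in the same way on $\Omega$ for all $g\in\Gamma$, and $\chi_x^c=\chi_x^{-1}$ for all $x$.
\end{pro}
\begin{proof}
Put $r'=r_{\psi',\iota}$. The central characters of $\psi$ and $\psi'$ agree at infinity, so their ratio has finite order $e$. At almost every place, the Satake parameters therefore differ by a scalar $\lambda$ with $\lambda^{ne}=1$. For each such $\lambda$, let $Z_\lambda$ be the closed set of $g\in\Gamma$ for which $r'(g)$ and $\lambda r(g)$ have the same characteristic polynomial. By the Chebotarev density theorem, these finitely many sets cover $\Gamma$.

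Only $Z_1$ contains the identity. So $Z_1$ contains an open subgroup $N\subset\Gamma_{K'}$, which we take to be normal in $\Gamma_F$. Then $r'|_N\s r|_N$. Let $V'_x$ be the subspace of $r'$ corresponding to $V_x$. Its stabilizer is $\Gamma_x$. By Schur's lemma, $V'_x\s V_x\otimes\chi_x$ for a unique $\chi_x\in\Gamma_x^\vee$, and $\chi_x$ is trivial on $N$. This gives \eqref{induced} and the first condition in \eqref{family}.

For the second condition, fix $g\in\Gamma$. One of the closed sets $gN\cap Z_\lambda$ has non-empty interior. After changing $g$ within its coset, we have $gN'\subset Z_\lambda$ for an open subgroup $N'\subset N$. Taking traces gives
\[
\sum_{x:\,gx=x}(\chi_x(g)-\lambda)\tr(gh\mid V_x)=0\qquad(h\in N').
\]
The group algebra of $N'$ maps onto $\prod_x\End(V_x)$. Hence $\chi_x(g)=\lambda$ for every $x$ fixed by $g$, and so $\chi\in C(\Gamma,\Omega)$.

Finally, consider an isomorphism $(r^c)^\vee\epsilon^{1-n}\s r$. By Lemma \ref{PT}, it carries the subspace dual to $V_x$ onto $V_x$. An element $g$ permutes the subspaces on the left as $cgc$ permutes $\Omega$, so $g$ and $cgc$ act alike. We also obtain $V_x^c\s V_x^\vee\epsilon^{1-n}$ as representations of $\Gamma_x$. The same argument applies to $r'$ and $V'_x$. Comparing the two isomorphisms gives $\chi_x^c=\chi_x^{-1}$.
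\end{proof}

\begin{thm} \label{count}
Let $2^a$ be the largest power of $2$ dividing $n$. For every $\psi\in\Psi_\reg$,
\[
N(\psi)\leq2^a\,|A(\Gamma,\Omega)[2]|\leq2^{a^2}\min(2^a,\sqrt n)^{\sqrt n}.
\]
\end{thm}
\begin{proof}
The compact group $T(F_\infty)$ embeds in $T(F)\backslash T(\A)$, so each of its characters extends to an automorphic character. Every twist class to be counted therefore has a representative with $\psi'_\infty=\psi_\infty$. Proposition \ref{families} attaches to it an element of
\[
C^-=\{\chi\in C(\Gamma,\Omega):\chi^c=\chi^{-1}\},
\]
which determines $\psi'$ by \eqref{induced} and strong multiplicity one.

Let $P=\{\nu\in\Gamma^\vee:\nu\nu^c=1\}$. As a Hecke character, $\nu\in P$ restricts to $\A^\times$ as the trivial character or as the quadratic character of $K/F$. The second case is impossible, because $\nu$ is trivial at infinity. So $\nu=\eta_K$ for some automorphic $\eta$. Two parameters whose families differ by an element of $P$ are thus twists, and $N(\psi)\leq|C^-/P|$.

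By Proposition \ref{families}, $c$ acts trivially on $\Gamma/\Gamma_0$. It therefore acts trivially on $A(\Gamma,\Omega)$, by \eqref{embedding}. Since it acts by inversion on $C^-$, we obtain a homomorphism
\[
C^-/P\longrightarrow A(\Gamma,\Omega)[2].
\]
Let $X$ be the group of characters of $\Gamma$ that are trivial on every $\Gamma_x$. The kernel of this homomorphism is $B/PX$, where $B=\{\nu\in\Gamma^\vee:\nu\nu^c\in X\}$. As $c$ acts trivially on $X$, the map $\nu\mapsto\nu\nu^c$ embeds $B/PX$ in $X/X^2$. The order of $X$ divides every orbit size, so it divides $n=\sum_x\dim V_x$. Hence $|X/X^2|\leq2^a$.

This proves the first inequality. The second is Proposition \ref{sha bound} with $p=2$ and $n_x=\dim V_x$.
\end{proof}

\subsection{The upper bound}

\begin{thm} \label{upper}
Let $\si$ be a tempered cuspidal representation of $G(\A)$ with $\si_\infty$ in the discrete series. Let $2^a$ be the largest power of $2$ dividing $n$. Then
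\[
m(\si)\leq2^{a^2}\min(2^a,\sqrt n)^{\sqrt n}\,d(\si).
\]
In particular, $m(\si)=1$ if $n$ is odd and $\si$ is generic.
\end{thm}
\begin{proof}
By (M2), the parameters in $\cE(\si)$ lie in $\Psi_\reg$. By (M1), they are locally equivalent to each other. Apply Proposition \ref{m upper}, Theorem \ref{count} and Lemma \ref{d=1}.
\end{proof}

\begin{rem}
For odd $n$, Theorem \ref{count} is also a rigidity statement. The global $L$-packet of $\si$ is determined by its local packets at infinity and at almost all finite places.
\end{rem}

\subsection{The lower bound} \label{lower section}
Given $k$, choose distinct primes $p_1,\dots,p_k\equiv1\pmod4$ that are unramified in $K$ and are squares modulo each other. This can be done one prime at a time, by Dirichlet's theorem and quadratic reciprocity. Put
\[
F'=F(\sqrt{p_1},\dots,\sqrt{p_k}),\qquad\Delta=\Gal(F'/F)=\Gal(F'K/K)\s(\ZZ/2\ZZ)^k .
\]
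The field $F'$ is totally real, and every decomposition group in $\Delta$ has order at most $2$. A quadratic character of $\A^\times/F^\times$ or of $F_v^\times$, composed with the norm, has the form $\eta_K$. In this way the characters of $\Delta$ give global twists, and the characters of its decomposition groups give local twists. For $H\subset\Delta$, let $H^\perp\subset\Delta^\vee$ be its annihilator.

We call a representation $\vp$ of the Weil group $W_K$ \emph{admissible} if it is irreducible, conjugate self-dual of parity $(-1)^{n-1}$, and induced from a unitary Hecke character of a field between $K$ and $F'K$. By automorphic induction \cite{AC,Hen}, it corresponds at every place to a tempered cuspidal representation. The two have the same parity, since parity is detected by the pole of an Asai $L$-function. A sum of distinct admissible representations of total dimension $n$ thus defines an element of $\Psi_\temp$.

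\begin{pro} \label{construction}
Let $H_1,\dots,H_m$ be subgroups generating $\Delta$. Let $\vp_1,\dots,\vp_m$ be admissible, of total dimension $n$, and pairwise non-isomorphic at some archimedean place $w$. Suppose that the group of Hecke characters $\nu$ with $\vp_i\otimes\nu\s\vp_i$ is $H_i^\perp$. Put
\[
C=\Big\{(\chi_i)\in\prod_iH_i^\vee:\chi_i=\chi_j\text{ on }H_i\cap H_j\text{ for all }i,j\Big\}.
\]
Then for $\psi=\bigoplus_i\vp_i$, the restriction of $\pi_\psi$ contains a generic tempered cuspidal $\si$ with $m(\si)\geq|C/\Delta^\vee|$.
\end{pro}
\begin{proof}
For $\chi\in C$, extend each $\chi_i$ to $\Delta$ and put $\psi_\chi=\bigoplus_i\vp_i\otimes\chi_i$. This lies in $\Psi_\temp$ and does not depend on the extensions.

Suppose that $\psi_{\chi'}\s\psi_\chi\otimes\nu$. At $w$, both $\psi_\chi$ and $\psi_{\chi'}$ equal $\psi_w$. So $\nu_w^n=1$, and hence $\nu_w=1$. It follows that $\vp_i\otimes\chi'_i\s\vp_i\otimes\chi_i\nu$ for each $i$. Thus $\nu\in\Delta^\vee$ and $\chi'=\chi\nu$. If $\chi'=\chi$, then $\nu$ is trivial on every $H_i$, so $\nu=1$.

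Now let $v$ have decomposition group $\langle g\rangle$. Define a character $\delta$ of this group by $\delta(g)=\chi_j(g)$ if $g$ lies in some $H_j$, and by $\delta=1$ otherwise. This is well defined because $\chi\in C$. If $g\notin H_i$, we can choose the extension of $\chi_i$ so that $\chi_i(g)=\delta(g)$. Hence $(\psi_\chi)_v$ is the twist of $\psi_v$ by $\delta$, which is unramified for almost all $v$.

Proposition \ref{m lower} now applies to the $\psi_\chi$, as $\chi$ runs over representatives of $C/\Delta^\vee$.
\end{proof}

\begin{thm} \label{lower}
Let $n\geq4$ be even, and let $2^a$ be the largest power of $2$ dividing $n$. Let $q$ be the largest power of $2$ with $q^2\leq n$. There is a generic tempered cuspidal representation $\si$ of $G(\A)$, with $\si_\infty$ in the discrete series, such that
\[
m(\si)\geq\min(2^a,q)^{q-2}.
\]
\end{thm}
\begin{proof}
Put $e=\min(2^a,q)$, which divides $n-q^2$. Choose $k$ so that $\Delta\s\FF_q^2$, and let $H_1,\dots,H_q$ be distinct $\FF_q$-lines. Let $H_0\supset H_1$ be a subgroup of index $e$ in $\Delta$. Put $m=q+(n-q^2)/e$, and $H_i=H_0$ for $q<i\leq m$. The fields $F_i=(F')^{H_i}$ then satisfy $\sum_{i=1}^m[F_i:F]=n$.

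The field $K_i=KF_i$ is CM. It has a unitary Hecke character $\theta_i$ that restricts to the quadratic character of $K_i/F_i$ on $\A_{F_i}^\times$. Its archimedean components are $(z/\bar z)^b$ with $b\in\frac12+\ZZ$. By twisting, these exponents can be prescribed arbitrarily. We choose them so that
\[
\psi=\bigoplus_{i=1}^m\vp_i,\qquad\vp_i=\Ind_{W_{K_i}}^{W_K}\theta_i,
\]
is a sum of $n$ distinct characters at each archimedean place. Each $\vp_i$ is then irreducible, and it is conjugate symplectic because $\theta_i$ is. So $\psi\in\Psi_\reg$.

If $\vp_i\otimes\nu\s\vp_i$, then $\nu$ has finite order and $\theta_i\nu|_{W_{K_i}}$ is a conjugate of $\theta_i$. The infinity types force this conjugate to be $\theta_i$. So the group of such $\nu$ is $H_i^\perp$, and Proposition \ref{construction} applies.

For $2\leq i\leq q$, the subgroup $H_i\cap H_0$ has index $e$ in $H_i$. Let $\chi_i$ be any character of $H_i$ that is trivial on it. For $i=1$ and $i>q$, let $\chi_i=1$. Since distinct lines meet trivially, these families form a subgroup of $C$ of order $e^{q-1}$. A character of $\Delta$ in this subgroup is trivial on $H_1+(H_2\cap H_0)=H_0$, so there are at most $e$ of them. Hence $|C/\Delta^\vee|\geq e^{q-2}$.
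\end{proof}

Recall that $M(n)$ is the supremum of $m(\si)/d(\si)$ over the representations in Theorem \ref{upper}.

\begin{cor} \label{growth}
There are absolute constants $c_1,c_2>0$ such that, for all even $n\geq16$,
\[
c_1\sqrt n\,\log\min(2^a,\sqrt n)\leq\log M(n)\leq c_2\sqrt n\,\log\min(2^a,\sqrt n).
\]
If $n$ is a power of $4$, then $n^{\sqrt n/2-1}\leq M(n)\leq n^{\sqrt n/2+\log_2n}$. The same bounds hold for the largest value of $m(\si)$ over the generic $\si$ among these representations.
\end{cor}
\begin{proof}
Combine Theorems \ref{upper} and \ref{lower} with Lemma \ref{d=1}. For the first assertion, use $\sqrt n<2q\leq q^2$, $q\geq4$ and $a\leq\log_2n$. For the second, use $q=\sqrt n$ and $2^a=n$.
\end{proof}

\appendix
\section{Examples outside the discrete series} \label{examples}
We keep the fields and the terminology of Section \ref{lower section}. Both examples show that Theorem \ref{upper} fails without its archimedean hypothesis.

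\begin{exa} \label{bent}
Let $S\subset\Delta^\vee$ be a set of $n$ characters that is fixed by no non-trivial translation. Put $\widehat S(g)=\sum_{\alpha\in S}\alpha(g)$. A set $S'\subset\Delta^\vee$ is \emph{homometric} to $S$ if $|\widehat{S'}|=|\widehat S|$, or equivalently if the two sets have the same multiset of ratios. Let $h(S)$ be the number of such $S'$ up to translation.

Fix a conjugate self-dual Hecke character $\theta$ of parity $(-1)^{n-1}$, and put $\psi_S=\bigoplus_{\alpha\in S}\theta\alpha$. We claim that every constituent $\si$ of the restriction of $\pi_{\psi_S}$ satisfies
\begin{equation} \label{homometric}
m(\si)=h(S).
\end{equation}

Let $S'$ be homometric to $S$. It is also fixed by no non-trivial translation, since a translation fixes a set exactly when it occurs $n$ times as a ratio. At a place with decomposition group $\langle g\rangle$, the parameter $\psi_{S',v}$ is determined by $\widehat{S'}(g)$. A change of sign in this number is the twist by the non-trivial character of $\langle g\rangle$. Global twists correspond to translations. So Proposition \ref{m lower} shows that $\si$ is generic, tempered and cuspidal, with $m(\si)\geq h(S)$.

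Conversely, let $\psi'\in\cE(\si)$. Its Satake parameters are scalar multiples of those of $\psi_S$. So the partial $L$-functions of $\psi'\times(\psi'^\vee\otimes\nu)$ and $\psi_S\times(\psi_S^\vee\otimes\nu)$ agree for every unitary Hecke character $\nu$. For $\nu=1$, the order of the pole at $s=1$ is the number of cuspidal summands \cite{JS}. Hence $\psi'$ is a sum of $n$ unitary characters. For general $\nu$, the order of the pole counts the ratios of these characters that equal $\nu$. So $\psi'$ is a twist of $\psi_{S'}$ with $S'$ homometric to $S$. Proposition \ref{m upper} and Lemma \ref{d=1} now give \eqref{homometric}.

Let $k\geq4$ be even. A function $\Delta^\vee\to\{\pm1\}$ is \emph{bent} if its Fourier transform has constant absolute value $2^{k/2}$. Let $b_k$ be the number of bent functions. Half of them take the value $-1$ exactly $n=2^{k-1}-2^{k/2-1}$ times. The sets on which they do so are the sets $S$ of size $n$ with $|\widehat S(g)|=2^{k/2-1}$ for all $g\neq1$. These form one homometry class, on which translations act freely. Hence
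\[
m(\si)=b_k/2^{k+1}.
\]
The known values of $b_4$, $b_6$ and $b_8$ (see \cite{LaLe}) give generic tempered cuspidal representations of $\SU(6)$, $\SU(28)$ and $\SU(120)$. Their multiplicities are $28$, $42386176$ and about $1.9\times10^{29}$. For $\SU(6)$, the bound in Theorem \ref{upper} is less than $11$.
\end{exa}

\begin{exa}
Let $n=8^j$ with $j\geq1$, and put $q=4^j=n^{2/3}$. Take $\Delta\s\FF_q^2$ and distinct lines $H_1,\dots,H_q$.

The group $H_i^\perp$ has a basis of $2j$ quadratic characters. They correspond to products $u_1,v_1,\dots,u_j,v_j$ of the chosen primes. By the choice of these primes, each quaternion algebra $(u_t,v_t)$ over $\QQ$ is split. So $\QQ(\sqrt{u_t},\sqrt{v_t})$ lies in a dihedral extension of degree $8$, which gives a two-dimensional orthogonal representation of $\Gamma_\QQ$.

Let $\tau_i$ be the tensor product of these $j$ representations, restricted to $\Gamma_K$. It is conjugate orthogonal of dimension $2^j$. Its projective image is $\Delta/H_i$, with a non-degenerate commutator pairing. Hence $\tau_i$ is irreducible, its group of self-twists is $H_i^\perp$, and it is induced from a character of $K(\sqrt{u_1},\dots,\sqrt{u_j})$.

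Put $\vp_i=\tau_i\otimes\theta_i$, where the $\theta_i$ are conjugate symplectic Hecke characters of $K$ that are distinct at some archimedean place. The total dimension is $2^jq=n$. Proposition \ref{construction} applies with $C=\prod_iH_i^\vee$. It gives a generic tempered cuspidal $\si$ with
\[
m(\si)\geq q^{q-2}=n^{(2/3)(n^{2/3}-2)}.
\]
\end{exa}

\begin{thebibliography}{99}

\bibitem{AP} J. D. Adler and D. Prasad, \emph{Multiplicity upon restriction to the derived subgroup}, Pacific J. Math. \textbf{301} (2019).

\bibitem{ACF} E. Ambrosi, N. Coppola and F. Fit\'e, \emph{Geometrically simple counterexamples to a local-global principle for quadratic twists}, arXiv:2501.04803.

\bibitem{AC} J. Arthur and L. Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Studies 120, Princeton, 1989.

\bibitem{Ato} H. Atobe, \emph{On the uniqueness of generic representations in an $L$-packet}, Int. Math. Res. Not. (2017).

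\bibitem{AGIKMS} H. Atobe, W. T. Gan, A. Ichino, T. Kaletha, A. M\'inguez and S. W. Shin, \emph{Local intertwining relations and co-tempered $A$-parameters of classical groups}, arXiv:2410.13504.

\bibitem{BLGGT} T. Barnet-Lamb, T. Gee, D. Geraghty and R. Taylor, \emph{Potential automorphy and change of weight}, Ann. of Math. \textbf{179} (2014).

\bibitem{BLP} E. Bayer-Fluckiger, T.-Y. Lee and R. Parimala, \emph{Hasse principles for multinorm equations}, Adv. Math. \textbf{356} (2019).

\bibitem{Bla} D. Blasius, \emph{On multiplicities for $\SL(n)$}, Israel J. Math. \textbf{88} (1994).

\bibitem{Car} A. Caraiani, \emph{Local-global compatibility and the action of monodromy on nearby cycles}, Duke Math. J. \textbf{161} (2012).

\bibitem{Cho} K. Choiy, \emph{On multiplicity in restriction of tempered representations of $p$-adic groups}, Math. Z. \textbf{291} (2019).

\bibitem{CLL} N. Coppola, L. La Porta and M. Longo, \emph{On the local-global principle for twists of abelian varieties and Galois representations}, arXiv:2602.17299.

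\bibitem{Fit} F. Fit\'e, \emph{On a local-global principle for quadratic twists of abelian varieties}, arXiv:2108.11555.

\bibitem{GK} S. Gelbart and A. Knapp, \emph{$L$-indistinguishability and $R$ groups for the special linear group}, Adv. Math. \textbf{43} (1982).

\bibitem{HD} C. Halleck-Dub\'e, \emph{The weighted fundamental lemma for non-split groups}, arXiv:2611.26750.

\bibitem{Hen} G. Henniart, \emph{Induction automorphe globale pour les corps de nombres}, Bull. Soc. Math. France \textbf{140} (2012).

\bibitem{HS} K. Hiraga and H. Saito, \emph{On $L$-packets for inner forms of $\SL_n$}, Mem. Amer. Math. Soc. \textbf{215} (2012).

\bibitem{JS} H. Jacquet and J. Shalika, \emph{On Euler products and the classification of automorphic representations I, II}, Amer. J. Math. \textbf{103} (1981).

\bibitem{LL} J.-P. Labesse and R. P. Langlands, \emph{$L$-indistinguishability for $\SL(2)$}, Canad. J. Math. \textbf{31} (1979).

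\bibitem{LS} J.-P. Labesse and J. Schwermer, \emph{Central morphisms and cuspidal automorphic representations}, J. Number Theory \textbf{205} (2019).

\bibitem{LaLe} P. Langevin and G. Leander, \emph{Counting all bent functions in dimension eight}, Des. Codes Cryptogr. \textbf{59} (2011).

\bibitem{Lap} E. Lapid, \emph{Some results on multiplicities for $\SL(n)$}, Israel J. Math. \textbf{112} (1999).

\bibitem{Lar} M. Larsen, \emph{On the conjugacy of element-conjugate homomorphisms}, Israel J. Math. \textbf{88} (1994).

\bibitem{Mok} C. P. Mok, \emph{Endoscopic classification of representations of quasi-split unitary groups}, Mem. Amer. Math. Soc. \textbf{235} (2015).

\bibitem{PT} S. Patrikis and R. Taylor, \emph{Automorphy and irreducibility of some $l$-adic representations}, Compos. Math. \textbf{151} (2015).

\bibitem{She} D. Shelstad, \emph{Tempered endoscopy for real groups III: inversion of transfer and $L$-packet structure}, Represent. Theory \textbf{12} (2008).

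\bibitem{Tri} \emph{Twisted endoscopy for triality and adjoint lifting from $\GL_3$}, preprint, arXiv:2612.41393.

\bibitem{Wal} N. Wallach, \emph{On the constant term of a square integrable automorphic form}, in Operator algebras and group representations II, Pitman, 1984.

\end{thebibliography}

\end{document}
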